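\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(H-\arabic{assumption})}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Outliers of deformed single ring matrices]
{A short proof of outlier stability for full rank deformed single ring matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n$ and $\Sigma_n$ be deterministic matrices and let $U_n,V_n$ be independent Haar unitary matrices. Ho, Yin and Zhong proved that the outliers of $A_n+U_n\Sigma_nV_n$ are stable in an outer domain and absent from an inner domain. We give a short, self-contained proof of both theorems. It rests on the observation that, for a fixed matrix $Z$, the first $k$ iterates of a vector under $U_nZ$ lie in a uniformly distributed $k$-dimensional subspace. The argument uses no subordination functions, strong convergence or Weingarten calculus. It also removes the hypothesis on the support of the Brown measure and gives an exponentially small failure probability.
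\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and its outliers}

Let $\Sigma_n$ be a deterministic non-negative $n\times n$ matrix, and let $U_n$ and $V_n$ be independent and Haar distributed on the unitary group. The eigenvalues of
\[
Y_n=U_n\Sigma_nV_n
\]
asymptotically fill an annulus. This is the single ring theorem, proved under regularity assumptions in \cite{GKZ,RV}; the convergence of the support was obtained in \cite{GZ,BG}. This paper concerns the deformed model
\[
M_n=A_n+Y_n,
\]
where $A_n$ is a deterministic matrix of arbitrary rank. A low rank part of $A_n$ has no effect on the limiting eigenvalue distribution, but it can produce isolated eigenvalues, called outliers.

For matrices with i.i.d.\ entries, outliers were located by Tao \cite{Tao} under bounded rank deformations, and by Bordenave and Capitaine \cite{BC} under full rank deformations. For the single ring model, the bounded rank case is due to Benaych-Georges and Rochet \cite{BGR}, and the full rank case to Ho, Yin and Zhong \cite{HYZ}. Our purpose is to prove the two main theorems of \cite{HYZ} by elementary means.

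\subsection{The Brown measure and the two domains}

Throughout, $A_n$ and $\Sigma_n$ converge in $*$-moments to elements $a$ and $\Sigma$ of a tracial $W^*$-probability space $(\mathcal A,\tau)$. For $x\in\mathcal A$ write $m_p(x)=\int t^p\,{\rm d}\mu_{|x|}(t)\in[0,\infty]$, where $\mu_{|x|}$ is the spectral distribution of $|x|$. With the convention $1/\infty=0$, the outer and inner domains of \cite{HYZ} are
\begin{align*}
\Theta_{\rm out}&=\{z\in\C:\ m_2(\Sigma)<1/m_{-2}(a-z)\},\\
\Theta_{\rm in}&=\{z\in\C:\ m_2(a-z)<1/m_{-2}(\Sigma)\}.
\end{align*}
For $a=0$ they are the exterior of the single ring and its inner disk.

The limit of $M_n$ in $*$-moments is $a+T$, where $T$ is $R$-diagonal and free from $a$, and $|T|$ has the distribution of $\Sigma$. Bercovici and Zhong \cite{BZ} computed the Brown measure of $a+T$, extending the work of Haagerup and Larsen \cite{HL}. It is supported in the closure of an open set that meets neither domain. Ho and Zhong \cite{HZ} gave conditions under which it is the limiting eigenvalue distribution of $M_n$. These results explain the choice of the domains, but the proofs below do not use them.

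\subsection{Main results}

For a matrix $X$, let $\|X\|$ be its operator norm and $\rad(X)$ its spectral radius. For $X\in M_n(\C)$, let $s_n(X)$ be its least singular value and put
\[
\|X\|_2=\big(\tfrac1n\Tr X^*X\big)^{1/2}\le\|X\|.
\]
Eigenvalues are counted with algebraic multiplicity. We use the following assumptions, the second of which refers to a compact set $K\subset\C$.

\begin{assumption}\label{H1}
The sequences $\|A_n\|$ and $\|\Sigma_n\|$ are bounded.
\end{assumption}

\begin{assumption}\label{H2}
There is a decomposition $A_n=A_n'+A_n''$ in which both terms have bounded norms, the rank of $A_n''$ is at most a constant $r$, and
\[
\liminf_{n\to\infty}s_n(A_n'-z)>0\qquad\text{for each }z\in K.
\]
\end{assumption}

\begin{assumption}\label{H3}
Each $\Sigma_n$ is invertible, and the sequence $\|\Sigma_n^{-1}\|$ is bounded.
\end{assumption}

The first theorem compares the eigenvalues of $M_n$ with those of $A_n$ in the outer domain.

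\begin{theorem}\label{thm:outer}
Let $\Gamma\subset\C$ be compact with $\partial\Gamma\subset\Theta_{\rm out}$. Suppose that Assumption \ref{H1} holds, that Assumption \ref{H2} holds for $K=\partial\Gamma$, and that there is $\varepsilon>0$ with
\begin{equation}\label{eq:det}
\min_{z\in\partial\Gamma}\left|\frac{\det(A_n-z)}{\det(A_n'-z)}\right|\ge\varepsilon
\end{equation}
for all large $n$. Then there is $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$, the matrices $M_n$ and $A_n$ have the same number of eigenvalues in $\Gamma$.
\end{theorem}

The second theorem excludes eigenvalues from the inner domain.

\begin{theorem}\label{thm:inner}
Let $\Gamma\subset\Theta_{\rm in}$ be compact, and suppose that Assumptions \ref{H1} and \ref{H3} hold. Then there is $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$, no eigenvalue of $M_n$ lies in $\Gamma$.
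\end{theorem}

\begin{remark}
These statements contain Theorems 1.3 and 1.4 of \cite{HYZ}, where our three assumptions are labelled (A-2), (X-2) and (X-3). Both theorems there assume in addition that the Brown measure of $a+T$ has the whole spectrum as its support, that $\Gamma$ has a continuous boundary, and that Assumption \ref{H2} holds on all of $\Gamma$. Their conclusions hold with probability tending to one. By the Borel--Cantelli lemma, ours also hold almost surely for all large $n$.
\end{remark}

\begin{remark}
The sequence $(A_n)$ may be random, provided that it is independent of the unitary matrices and satisfies the hypotheses almost surely: one conditions on it. If its $*$-moments converge only in probability, one first passes to subsequences along which they converge almost surely. The proofs apply along any subsequence, so the conclusions hold with probability tending to one.
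\end{remark}

\subsection{Outline of the proofs}

Both theorems follow from a single estimate.

\begin{proposition}\label{prop:radius}
Let $K\subset\C$ be compact. Let $S_n\in M_n(\C)$ be deterministic matrices with bounded norms, and let $B_n(z)\in M_n(\C)$ be deterministic functions of $z$. Suppose that for each $z_0\in K$:
\begin{enumerate}[{\rm (i)}]
\item there are a disk centered at $z_0$ and a constant such that, for all large $n$, $B_n$ is holomorphic on this disk and bounded there in norm by this constant;
\item $\limsup_{n\to\infty}\|S_n\|_2\,\|B_n(z_0)\|_2<1$.
\end{enumerate}
Then there is $c>0$ such that, for all large $n$,
\[
\mathbb P\Big(\rad\big(U_nS_nV_nB_n(z)\big)<1\ \text{ for all }z\in K\Big)\ge1-e^{-cn}.
\]
\end{proposition}

The reason is geometric. Each step of the iteration $v\mapsto UZv$ examines $U$ in at most one new direction, and $U$ sends that direction to a fresh uniform vector. Hence $k$ successive iterates lie in a uniformly distributed $k$-dimensional subspace. When $k/n$ is small, $Z$ stretches every vector of such a subspace by little more than $\|Z\|_2$. So the powers of $UZ$ are governed by $\|Z\|_2$ rather than by $\|Z\|$.

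For Theorem \ref{thm:outer}, we note that \eqref{eq:det} makes $A_n$ itself well conditioned on $\partial\Gamma$. We can therefore take $B_n(z)=(A_n-z)^{-1}$, and the finite rank part needs no further treatment. The proposition shows that no eigenvalue of $A_n+tY_n$ meets $\partial\Gamma$ as $t$ goes from $0$ to $1$. For Theorem \ref{thm:inner}, we apply the proposition to $Y_n^{-1}(A_n-z)$.

The proof in \cite{HYZ} has three main parts: an analysis of subordination functions near the origin, a transfer of strong convergence from GUE to Haar matrices, and an isotropic estimate by Weingarten calculus. None of them is needed here. The first two also give a lower bound on $s_n(A_n'+Y_n-z)$ that is independent of $n$; we neither use nor reprove that intermediate result.

Several of our steps have precedents. The spectral radii of $(A_n'-z)^{-1}Y_n$ and $(A_n'-z)Y_n^{-1}$ are studied in \cite{HYZ}, following \cite{BC,BGR}. The closest earlier estimate is that of Benaych-Georges \cite{BG}, who bounded $\E\|Y_n^k\|_2^2$ for $k$ up to order $n^{1/6}$ by Weingarten calculus and deduced a bound on $\rad(Y_n)$. We follow his use of high powers, but estimate them differently. Revealing a Haar matrix along an iteration is a known device, see Lu \cite{Lu}, and our orthogonalization is a variant of Arnoldi's \cite{Arnoldi}. The behavior of a norm on a random subspace is the phenomenon in Milman's proof of Dvoretzky's theorem \cite{Milman}, and the comparison of a supremum with a high moment is in the spirit of Barvinok \cite{Barvinok}. Holomorphy is used to make second moment bounds locally uniform in \cite{BCG}, and counting eigenvalues along a path is familiar from exact separation results such as \cite{BS}. What we add is the inequality of Lemma \ref{lem:orbit}, together with the observation that the outlier problem reduces to it.

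Section \ref{sec:aux} contains two lemmas on uniform vectors and Haar matrices. Proposition \ref{prop:radius} is proved in Section \ref{sec:radius}, and the two theorems in Sections \ref{sec:outer} and \ref{sec:inner}.

\section{Auxiliary results on Haar unitary matrices}\label{sec:aux}

\subsection{Moments on the sphere}

A \emph{uniform vector} of a finite-dimensional Hilbert space is a random vector uniformly distributed on its unit sphere.

\begin{lemma}\label{lem:sphere}
Let $q$ be a uniform vector of $\C^d$ and let $B\in M_d(\C)$. For every integer $p\ge1$,
\[
\E\|Bq\|^{2p}\le\prod_{j=0}^{p-1}\frac{\Tr B^*B+j\|B\|^2}{d+j},
\]
with equality when $B$ is an orthogonal projection.
\end{lemma}

\begin{proof}
Let $g$ be a standard complex Gaussian vector in $\C^d$, and let $h_1,\dots,h_d$ be the eigenvalues of $B^*B$. Then $\|Bg\|^2$ has the law of $W=\sum_ih_i\xi_i$, where the $\xi_i$ are independent exponential variables of mean one. Since $\E\xi_i^l=l!$, multiplying a monomial $\xi_{i_1}\cdots\xi_{i_j}$ by $\xi_i$ multiplies its expectation by $1+\#\{l:i_l=i\}$. Hence
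\begin{align*}
\E W^{j+1}&=\sum_{i_1,\dots,i_j}\big(\Tr B^*B+h_{i_1}+\dots+h_{i_j}\big)\,
\E\prod_{l=1}^jh_{i_l}\xi_{i_l}\\
&\le\big(\Tr B^*B+j\|B\|^2\big)\,\E W^j,
\end{align*}
with equality if every $h_i$ is $0$ or $1$. In particular $\E\|g\|^{2p}=\prod_{j=0}^{p-1}(d+j)$. Finally, $g/\|g\|$ is a uniform vector independent of $\|g\|$, so $\E\|Bq\|^{2p}=\E W^p/\E\|g\|^{2p}$.
\end{proof}

\begin{corollary}
Let $q$ and $x$ be uniform vectors of $\C^n$ and $\C^k$. For $B\in M_n(\C)$ and an $n\times k$ matrix $F$,
\begin{align}
\E\|Bq\|^{2p}&\le\Big(\|B\|_2^2+\frac pn\|B\|^2\Big)^p,\label{eq:upper}\\
\|F\|^{2p}&\le\binom{p+k-1}{p}\,\E\|Fx\|^{2p}.\label{eq:sup}
\end{align}
\end{corollary}

\begin{proof}
The first bound is immediate from Lemma \ref{lem:sphere}. For the second, let $P$ be the orthogonal projection onto a top eigenvector of $F^*F$. Then $\|Fx\|\ge\|F\|\,\|Px\|$, and the equality case of the lemma gives $\E\|Px\|^{2p}=\binom{p+k-1}{p}^{-1}$.
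\end{proof}

\subsection{Powers and random subspaces}

Call a random unitary map $W:E\to E'$ between finite-dimensional Hilbert spaces \emph{uniform} if its matrix in fixed orthonormal bases is Haar distributed. We use the usual column-by-column description of Haar measure:
\begin{itemize}
\item[($*$)] If $W$ is uniform and $w\in E$ is a fixed unit vector, then $Ww$ is a uniform vector of $E'$. Given $Ww$, the restriction $W:E\ominus\C w\to E'\ominus\C Ww$ is uniform.
\end{itemize}

\begin{lemma}\label{lem:orbit}
Let $Z\in M_n(\C)$ be deterministic, let $U$ be Haar unitary, and let $1\le k\le n$. If $Q$ consists of the first $k$ columns of an $n\times n$ Haar unitary matrix, then
\[
\E\|(UZ)^k\|_2^2\le\E\|ZQ\|^{2k}.
\]
\end{lemma}

\begin{proof}
Put $X=UZ$, let $e_1,\dots,e_n$ be the standard basis, and fix a unit vector $w_1$. We construct orthonormal vectors $w_1,\dots,w_k$, and write $y_j=Uw_j$. Given $w_1,\dots,w_j$ with $j<k$, take the first vector of the list $Zy_j,e_1,\dots,e_n$ that is not in their span, and obtain $w_{j+1}$ from it by one Gram--Schmidt step. Thus $w_{j+1}$ is a function of $y_1,\dots,y_j$, and $Zy_j\in\Span(w_1,\dots,w_{j+1})$. Applying $U$ gives
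\begin{equation}\label{eq:flag}
Xy_j\in\Span(y_1,\dots,y_{j+1}),\qquad 1\le j<k.
\end{equation}
Let $\widetilde Q$ be the $n\times k$ isometry with columns $y_1,\dots,y_k$. By \eqref{eq:flag}, the vectors $y_1,Xy_1,\dots,X^{k-1}y_1$ all lie in the range of $\widetilde Q$. Every $v$ in this range satisfies $\|Xv\|=\|Zv\|\le\|Z\widetilde Q\|\,\|v\|$. Therefore
\begin{equation}\label{eq:orbit}
\|X^kUw_1\|=\|X^ky_1\|\le\|Z\widetilde Q\|^k.
\end{equation}

Next we identify the law of $\widetilde Q$. We claim that, given $y_1,\dots,y_j$, the restriction
\[
U:\{w_1,\dots,w_j\}^\perp\to\{y_1,\dots,y_j\}^\perp
\]
is uniform. This is true for $j=0$. Suppose that it holds for some $j<k$. The conditioning fixes $w_{j+1}$, so ($*$) applies with $w=w_{j+1}$. It proves the claim for $j+1$, and shows that, given $y_1,\dots,y_j$, the vector $y_{j+1}$ is a uniform vector of $\{y_1,\dots,y_j\}^\perp$. The columns of $Q$ have the same conditional laws, so $\widetilde Q$ has the law of $Q$.

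It now follows from \eqref{eq:orbit} that $\E\|X^kUw_1\|^2\le\E\|ZQ\|^{2k}$. Average over $w_1=e_1,\dots,e_n$ and use $\|X^kU\|_2=\|X^k\|_2$.
\end{proof}

\section{The spectral radius; proof of Proposition \ref{prop:radius}}\label{sec:radius}

We first combine the results of Section \ref{sec:aux} at a fixed value of $z$.

\begin{lemma}\label{lem:powers}
Let $S,B\in M_n(\C)$ be deterministic, and let $U,V$ be independent Haar unitary matrices. For all integers $m\ge1$ and $1\le k\le n$,
\[
\E\|(USVB)^k\|_2^2\le
\Big[(em+e)^{1/m}\Big(\|S\|_2^2+\frac{mk}n\|S\|^2\Big)
\Big(\|B\|_2^2+\frac{mk}n\|B\|^2\Big)\Big]^k.
\]
\end{lemma}

\begin{proof}
Put $p=mk$. Let $Q$ be as in Lemma \ref{lem:orbit} and let $x$ be a uniform vector of $\C^k$, with $V,Q,x$ independent. Lemma \ref{lem:orbit}, applied conditionally on $V$, and Jensen's inequality give
\[
\E\|(USVB)^k\|_2^2\le\E\|SVBQ\|^{2k}\le\big(\E\|SVBQ\|^{2p}\big)^{1/m}.
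\]
The vector $q=Qx$ is a uniform vector of $\C^n$, independent of $V$. Given $q$, the vector $VBq$ is uniformly distributed on the sphere of radius $\|Bq\|$. Hence, by \eqref{eq:sup},
\[
\E\|SVBQ\|^{2p}\le\binom{p+k-1}{p}\E\|SVBq\|^{2p}
=\binom{p+k-1}{p}\,\E\|Sq\|^{2p}\;\E\|Bq\|^{2p}.
\]
To finish, apply \eqref{eq:upper} to the last two factors and use $\binom{p+k-1}{p}\le\binom{p+k}{k}\le(em+e)^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:radius}]
By compactness and a union bound, it suffices to prove the estimate on some disk $|z-z_0|\le\delta$ around each $z_0\in K$. By (i) and Cauchy's estimate, the functions $B_n$ are Lipschitz near $z_0$, uniformly in large $n$. Together with (ii), this gives $\delta>0$, $L\ge1$ and $\rho<1$ such that, for all large $n$ and all $z$ in the disk $D=\{|z-z_0|\le2\delta\}$, the function $B_n$ is holomorphic at $z$ and
\[
\|S_n\|\le L,\qquad\|B_n(z)\|\le L,\qquad\|S_n\|_2\|B_n(z)\|_2\le\rho.
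\]
Fix an integer $m$ so large that
\[
\theta:=(em+e)^{1/m}\big(\rho^2+3L^4/m\big)<1.
\]
Set $k=\lfloor n/m^2\rfloor$, $X(z)=U_nS_nV_nB_n(z)$ and $f(z)=n\|X(z)^k\|_2^2$. Since $mk/n\le1/m$, Lemma \ref{lem:powers} gives $\E f(z)\le n\theta^k$ for $z\in D$.

The function $f$ is the sum of the squared moduli of the entries of $X(z)^k$, which are holomorphic. So $f$ satisfies the sub-mean value inequality, and for $|z-z_0|\le\delta$,
\[
\rad(X(z))^{2k}\le\|X(z)^k\|^2\le f(z)\le\frac1{\pi\delta^2}\int_Df(w)\,{\rm d}^2w.
\]
The right side does not depend on $z$, and its expectation is at most $4n\theta^k$. By Markov's inequality,
\[
\mathbb P\big(\rad(X(z))\ge1\text{ for some }|z-z_0|\le\delta\big)\le4n\,\theta^{\lfloor n/m^2\rfloor},
\]
which is exponentially small in $n$.
\end{proof}

To check hypothesis (ii) in the next two sections, we use the following fact. If $X_n\in M_n(\C)$ have bounded norms and converge in $*$-moments to $x\in\mathcal A$, then $\|X_n\|_2^2\to m_2(x)$, and
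\begin{equation}\label{eq:negative}
\liminf_{n\to\infty}s_n(X_n)>0\quad\Longrightarrow\quad\|X_n^{-1}\|_2^2\to m_{-2}(x)<\infty.
\end{equation}
Indeed, for large $n$ the spectral distributions of $X_n^*X_n$ are supported in a fixed compact subinterval of $(0,\infty)$. They converge in moments, hence weakly, to that of $x^*x$, and $t\mapsto1/t$ is continuous on this interval.

\section{Stability in the outer domain; proof of Theorem \ref{thm:outer}}\label{sec:outer}

We begin with the case where $A_n$ itself is well conditioned.

\begin{proposition}\label{prop:path}
Suppose that Assumption \ref{H1} holds. Let $K\subset\Theta_{\rm out}$ be compact, with $\liminf_ns_n(A_n-z)>0$ for each $z\in K$. Then there is $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$, none of the matrices $A_n+tY_n$, $0\le t\le1$, has an eigenvalue in $K$.
\end{proposition}

\begin{proof}
Take $S_n=\Sigma_n$ and $B_n(z)=(A_n-z)^{-1}$. Given $z_0\in K$, choose $\eta>0$ with $s_n(A_n-z_0)\ge2\eta$ for all large $n$. Then $B_n$ is holomorphic and bounded by $1/\eta$ on $|z-z_0|<\eta$. By compactness, $B_n$ is defined on all of $K$ for large $n$. By \eqref{eq:negative} and the definition of $\Theta_{\rm out}$,
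\[
\|\Sigma_n\|_2^2\,\|B_n(z_0)\|_2^2\longrightarrow m_2(\Sigma)\,m_{-2}(a-z_0)<1.
\]
Proposition \ref{prop:radius} shows that, with the stated probability, $\rad(Y_nB_n(z))<1$ for all $z\in K$. On this event
\[
A_n+tY_n-z=\big(I+tY_nB_n(z)\big)(A_n-z)
\]
is invertible for all $z\in K$ and $t\in[0,1]$.
\end{proof}

The next lemma reduces Theorem \ref{thm:outer} to this case.

\begin{lemma}\label{lem:rank}
Let $B,P\in M_n(\C)$, with $B$ invertible and $P$ of rank at most $r$. Put $\kappa=1+\|P\|/s_n(B)$. Then
\[
s_n(B+P)\ge\kappa^{-2r}\,s_n(B)\left|\frac{\det(B+P)}{\det B}\right|.
\]
\end{lemma}

\begin{proof}
Let $F=B^{-1}P$ and $N=I+F$. The matrix $N^*N-I=F+F^*N$ has rank at most $2r$. So at most $2r$ singular values of $N$ differ from $1$, and each of them is at most $\kappa$. It follows that $|\det N|\le\kappa^{2r}s_n(N)$. Since $B+P=BN$, we have $s_n(B+P)\ge s_n(B)s_n(N)$, and the claim follows.
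\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
For $z\in\partial\Gamma$, apply Lemma \ref{lem:rank} with $B=A_n'-z$ and $P=A_n''$. Assumption \ref{H2} and \eqref{eq:det} give $\liminf_ns_n(A_n-z)>0$. Hence Proposition \ref{prop:path} applies with $K=\partial\Gamma$.

On the event it provides, for every $t\in[0,1]$, each eigenvalue of $A_n+tY_n$ lies either in the interior of $\Gamma$ or in $\C\setminus\Gamma$. Both sets are open, and the roots of the characteristic polynomial depend continuously on $t$. The number of eigenvalues in $\Gamma$ is therefore locally constant in $t$, and so it is the same at $t=0$ and $t=1$.
\end{proof}

\section{No eigenvalues in the inner domain; proof of Theorem \ref{thm:inner}}\label{sec:inner}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
We have $Y_n^{-1}=V_n^*\Sigma_n^{-1}U_n^*$, and $(V_n^*,U_n^*)$ is again a pair of independent Haar unitary matrices. We apply Proposition \ref{prop:radius} to this pair, with $K=\Gamma$, $S_n=\Sigma_n^{-1}$ and $B_n(z)=A_n-z$. The norms $\|S_n\|$ are bounded by Assumption \ref{H3}, and (i) follows from Assumption \ref{H1}. For $z_0\in\Gamma$, \eqref{eq:negative} and the definition of $\Theta_{\rm in}$ give
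\[
\|\Sigma_n^{-1}\|_2^2\,\|A_n-z_0\|_2^2\longrightarrow m_{-2}(\Sigma)\,m_2(a-z_0)<1,
\]
which is (ii). Thus, with the stated probability, $\rad(Y_n^{-1}(A_n-z))<1$ for all $z\in\Gamma$. On this event
\[
M_n-z=Y_n\big(I+Y_n^{-1}(A_n-z)\big)
\]
is invertible for all $z\in\Gamma$.
\end{proof}

\end{document}
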